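\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\GF{{\rm GF}}
\newcommand\PG{{\rm PG}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{\varepsilon}

\title{Laguerre planes of odd order\\ with two-sided circles are Miquelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every pseudo-oval over a field of odd order defines a Laguerre plane of odd order, and it is a long-standing question whether all such planes are Miquelian. Call a circle \emph{two-sided} if the points off it fall into two classes in such a way that each touching circle stays within one class. We prove that a finite Laguerre plane of odd order is Miquelian if and only if all its circles are two-sided. Equivalently, a generalised quadrangle of odd order $s$ with an antiregular point is $Q(4,s)$ if and only if its triads without a centre form a two-graph. No group, field or ambient quadric is assumed. As a consequence, we characterise pseudo-conics among all pseudo-ovals of $\PG(3n-1,q)$, $q$ odd, by the disconnectedness of one graph, and by an eigenvector condition. The same method shows that the association schemes of Moorhouse and Williford on double covers of symplectic dual polar graphs are determined by their intersection numbers when they have at least five classes. The corresponding parameter sets with a base that is not a prime power are not realisable.
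\end{abstract}

{\it Keywords: Laguerre plane, Pseudo-oval, Generalised quadrangle, Association scheme}

{\it Math. Subj. Class.: 51B15, 51E12, 05E30}

\section{Introduction}

A set of $q^n+1$ subspaces of dimension $n-1$ in $\PG(3n-1,q)$ is a \emph{pseudo-oval} if no three of its members lie in a hyperplane. It defines a generalised quadrangle of order $q^n$ and, for $q$ odd, a Laguerre plane of that order. Field reduction of a conic of $\PG(2,q^n)$ gives a \emph{pseudo-conic}. Its quadrangle is $Q(4,q^n)$ and its Laguerre plane is the \emph{Miquelian} one. For $q$ odd no other pseudo-oval is known \cite[Open problem 3]{ht}, and indeed no other Laguerre plane of odd order is known.

Several characterisations of the classical example are available. Segre's theorem \cite{segre} settles the case $n=1$. From it, Chen and Kaerlein \cite{ck} and Payne and Thas \cite{pt76} deduced that a Laguerre plane of odd order with a Desarguesian derived plane is Miquelian; the version for pseudo-ovals is due to Casse, Thas and Wild \cite{ctw}. Thas \cite{thas} proved that a pseudo-oval of odd order is a pseudo-conic if each of its triples is in perspective with the corresponding tangent spaces. Following a question of Shult and Thas \cite{st}, Bamberg, Monzillo and Siciliano \cite{bms} considered pseudo-ovals on the quadric $Q^-(5,q)$. They expressed the perspective property through an invariant of triples due to Shult \cite{shult}, and identified the pseudo-conics as Delsarte designs of a five-class association scheme.

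In each of these results a field, or the closing of a configuration, is part of the hypothesis. We show that an invariant of triples with only two values is enough, and that this is so for \emph{every} Laguerre plane of odd order. Call a circle $u$ \emph{two-sided} if the points off $u$ can be coloured with two colours, both of which occur, so that on each circle touching $u$ all points other than the point of contact have the same colour.

\begin{theorem}\label{main}
Let $\cL$ be a finite Laguerre plane of odd order. The following are equivalent:
\begin{enumerate}[(a)]
\item $\cL$ is Miquelian;
\item every circle of $\cL$ is two-sided;
\item whenever three circles touch a fourth at three different points, an even number of the three pairs among them are disjoint;
\item in the generalised quadrangle of $\cL$, any four pairwise non-collinear points contain an even number of triads without a centre.
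\end{enumerate}
\end{theorem}

Thus the mere existence of an inside and an outside for each circle forces the order to be a prime power and the plane to be classical. Over the real numbers this is false (Remark \ref{real}). For a pseudo-oval only one circle needs to be examined, and we obtain a characterisation of pseudo-conics in the spirit of \cite{bms} which holds for all $n$ and needs no quadric (Theorem \ref{pseudo}).

Condition (d) says that the triads without a centre form a two-graph. Moorhouse and Williford \cite{mw} found such a two-graph on the symplectic dual polar graph of each rank $d$ over $\GF(q)$, $q\equiv1\pmod 4$. They constructed from it a $Q$-polynomial association scheme with $2d+1$ classes. Our second main result (Theorem \ref{schemes}) is that for $d\ge2$ these schemes are determined by their intersection numbers, and that no scheme has these intersection numbers with $q$ replaced by an integer that is not a prime power. Both assertions fail for $d=1$.

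We do not decide whether non-Miquelian planes of odd order, or non-classical pseudo-ovals, exist. Theorem \ref{main} reduces that question to a parity statement.

The proofs rest on a congruence for the trace of a matrix. This device goes back, for collineations of quadrangles, to Benson \cite{benson}; here it is applied to projectivities. We also use the theorem of Bagchi, Brouwer and Wilbrink \cite{bbw} on antiregular points. For projective planes, the principle that an invariant of the projectivities forces the plane to be classical is due to Grundh\"ofer \cite{gr} and depends on the classification of finite simple groups. That classification is not used here.

Section \ref{background} collects the results we quote. In Section \ref{signings} we show that a quadrangle of order $s$ carrying a compatible system of conference matrices is $Q(4,s)$. In Section \ref{laguerre} we build such a system from two-sided circles and prove Theorem \ref{main}. Sections \ref{ovals} and \ref{covers} treat pseudo-ovals and association schemes, and Section \ref{conclusion} states what remains open.

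\section{Background theory}\label{background}

Our reference for generalised quadrangles is \cite{pt}. A quadrangle \emph{of order $s$} has $s+1$ points on each line and $s+1$ lines on each point; we always take $s\ge2$. Two distinct points are \emph{neighbours} if they are collinear, and \emph{opposite} otherwise. A point off a line has exactly one neighbour on that line. Two opposite points have $s+1$ common neighbours, and these are pairwise opposite. Two lines are \emph{opposite} if they are disjoint. A \emph{triad} is a set of three pairwise opposite points, and a \emph{centre} of it is a common neighbour. A \emph{transversal} of three lines is a line meeting all of them.

\begin{theorem}[{\cite[1.3.6 and 5.2.1]{pt}, dualised}]\label{bensonthm}
If any three pairwise opposite lines of a generalised quadrangle of order $s$ have a transversal, then all its lines are regular. Consequently $s$ is a prime power and the quadrangle is isomorphic to $Q(4,s)$.
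\end{theorem}

A \emph{Laguerre plane} $\cL$ of order $s$ has $s(s+1)$ points, divided into $s+1$ \emph{generators} of size $s$. Points of the same generator are \emph{parallel}. Each \emph{circle} meets each generator in one point, and three pairwise non-parallel points lie on a unique circle. Two circles are \emph{disjoint}, \emph{touch}, or are \emph{secant} according as they have $0$, $1$ or $2$ common points. The $s^2$ circles through a point $a$ fall into $s$ \emph{pencils} with \emph{base point} $a$. The $s$ circles of a pencil touch one another at $a$ and partition the points not parallel to $a$, while circles of different pencils at $a$ are secant. In the Miquelian plane of order $q$, the points are the pairs $(v,c)$, where $c\in\GF(q)$ and $v$ runs over fixed representatives of the points of $\PG(1,q)$. Its circles are the graphs of the binary quadratic forms.

Let $\cQ(\cL)$ be the following geometry. Its points are the points of $\cL$, the circles of $\cL$, and a symbol $\infty$. Its lines are the generators, each together with $\infty$, and the pencils, each together with its base point.

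\begin{theorem}[{\cite{pt76,bbw}}]\label{lie}
Let $\cL$ be a Laguerre plane of odd order $s$. Then $\cQ(\cL)$ is a generalised quadrangle of order $s$ in which every triad has $0$ or $2$ centres. It is isomorphic to $Q(4,s)$ if and only if $\cL$ is Miquelian.
\end{theorem}

The statement about triads containing $\infty$ says that $\infty$ is \emph{antiregular}; its extension to all triads is the theorem of \cite{bbw}. Every quadrangle of odd order $s$ with an antiregular point is of the form $\cQ(\cL)$ \cite{pt76}.

We shall use the following observation twice.

\begin{lemma}\label{multi}
Give each edge $xy$ of a complete multipartite graph with at least three parts a sign $S(x,y)=\pm1$. If the product around every triangle is $1$, then $S(x,y)=\tau(x)\tau(y)$ for some function $\tau$ with values $\pm1$.
\end{lemma}

\begin{proof}
Fix $x_0$ in the first part and put $\tau(y)=S(x_0,y)$ for $y$ outside that part. The assertion holds for the edges avoiding the first part, and these edges form a connected graph. Hence, for $x$ in the first part, $S(x,y)\tau(y)$ does not depend on $y$. Take this value as $\tau(x)$.
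\end{proof}

\section{Signings of a generalised quadrangle}\label{signings}

Let $\cQ$ be a generalised quadrangle of order $s$. A \emph{signing} of $\cQ$ assigns a value $\eps(x,u)=\pm1$ to each ordered pair of neighbours; no symmetry is required. Put $\eps(x,u)=0$ for all other pairs. The signing is \emph{flat} if, for any two opposite points $x$ and $y$, the product
\[
S(x,y)=\eps(x,u)\,\eps(y,u)
\]
is the same for all common neighbours $u$.

For a line $L$, let $C_L=(\eps(x,u))_{x,u\in L}$. For opposite lines $L$ and $M$, let $P_{LM}=(\eps(x,u))_{x\in L,\,u\in M}$. The matrix $C_L$ has zero diagonal and entries $\pm1$ elsewhere, and $P_{LM}$ is a signed permutation matrix. We speak of a \emph{conference signing} if the signing is flat and $C_LC_L^\top=sI$ for every line $L$. In that case $C_L^\top C_L=sI$ as well.

\begin{lemma}\label{transport}
For a flat signing and opposite lines $L$ and $M$,
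\begin{equation}\label{eq1}
C_LP_{ML}^\top=P_{LM}C_M^\top .
\end{equation}
For a conference signing we also have
\begin{equation}\label{eq2}
C_L^\top P_{LM}=P_{ML}^\top C_M .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in L$ and $y'\in M$. Let $y$ be the neighbour of $y'$ on $L$, and $x'$ the neighbour of $x$ on $M$. The $(x,y')$-entries of the two sides of \eqref{eq1} are $\eps(x,y)\eps(y',y)$ and $\eps(x,x')\eps(y',x')$. If $x$ and $y'$ are neighbours, both are zero. Otherwise both equal $S(x,y')$. To get \eqref{eq2}, multiply \eqref{eq1} by $C_L^\top$ on the left and by $C_M$ on the right.
\end{proof}

\begin{theorem}\label{key}
If $\cQ$ has a conference signing, then $s$ is an odd prime power and $\cQ$ is isomorphic to $Q(4,s)$.
\end{theorem}

\begin{proof}
The inner product of two rows of $C_L$ is a vanishing sum of $s-1$ signs, so $s$ is odd. Let $L,M,K$ be pairwise opposite lines with exactly $\nu$ transversals, and put
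\[
X=C_L\,P_{ML}^\top\,P_{MK}\,P_{LK}^\top .
\]

We first compute the trace of $X$. For $x\in L$, let $y''$ be the neighbour of $x$ on $K$, let $y'$ be the neighbour of $y''$ on $M$, and let $y$ be the neighbour of $y'$ on $L$. Then
\[
X(x,x)=\eps(x,y)\,\eps(y',y)\,\eps(y',y'')\,\eps(x,y'').
\]
If $y\ne x$, then $x$ and $y'$ are opposite, with common neighbours $y$ and $y''$, so $X(x,x)=S(x,y')^2=1$. If $y=x$, then $X(x,x)=0$. This second case occurs precisely when $x,y',y''$ are pairwise collinear, that is, when $x$ lies on a transversal. Distinct transversals meet $L$ in distinct points, so
\[
\tr X=s+1-\nu .
\]

Next we move $C_L$ through the product, using \eqref{eq1}, \eqref{eq2} and \eqref{eq1} in turn:
\[
X=P_{LM}\,C_M^\top\,P_{MK}\,P_{LK}^\top
 =P_{LM}\,P_{KM}^\top\,C_K\,P_{LK}^\top
 =P_{LM}\,P_{KM}^\top\,P_{KL}\,C_L^\top .
\]
Thus $X=C_LR=R'C_L^\top$ for integer matrices $R$ and $R'$, and
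\[
X^2=R'C_L^\top C_LR=s\,R'R .
\]
Let $p$ be a prime dividing $s$. Modulo $p$ the matrix $X$ is nilpotent, so its trace vanishes. Hence $\nu\equiv1\pmod p$. In particular $\nu\neq0$, and Theorem \ref{bensonthm} applies.
\end{proof}

The function $S$ is then governed by the geometry. Define the \emph{sign} of a triad $\{w,y,w'\}$ to be $S(w,y)S(y,w')S(w',w)$.

\begin{proposition}\label{triads}
For a conference signing, a triad has sign $1$ if and only if it has a centre.
\end{proposition}

\begin{proof}
A triad with a centre has sign $1$, by the definition of $S$. By Theorems \ref{key} and \ref{lie}, every triad has $0$ or $2$ centres. Given a triad $\{w,y,w'\}$, we can therefore choose a line $L$ on $y$ containing no centre of it. The neighbours $u$ of $w$ and $u'$ of $w'$ on $L$ are then distinct. Consider the $s-1$ triads $\{w,z,w'\}$ with $z\in L\setminus\{u,u'\}$, one of which is the given one. We have
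\[
S(w,z)S(z,w')=\eps(w,u)\eps(w',u')\,\eps(z,u)\eps(z,u').
\]
The columns $u$ and $u'$ of $C_L$ are orthogonal, so exactly half of these triads have sign $1$.

None of the $s+1$ common neighbours of $w$ and $w'$ lies on $L$, so each has one neighbour on $L$. Exactly one of them is collinear with $u$, namely the one on the line $wu$. Likewise exactly one is collinear with $u'$. The other $s-1$ are the centres of our triads. So exactly half of the triads have a centre, and these must be the ones of sign $1$.
\end{proof}

\section{Laguerre planes with two-sided circles}\label{laguerre}

In this section $\cL$ is a Laguerre plane of odd order $s$. The colours used for a two-sided circle $u$ are $\pm1$. We write $\gamma_u(a)$ for the colour of a point $a$ off $u$. For a circle $y$ touching $u$, we write $\gamma_u(y)$ for the common colour of the points of $y$ off $u$.

\begin{lemma}\label{half}
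Let $L$ be a pencil containing a circle $u$, and let $y$ touch $u$ at a point other than the base point of $L$. Then $y$ is secant to $(s-1)/2$ circles of $L\setminus\{u\}$ and disjoint from the other $(s-1)/2$.
\end{lemma}

\begin{proof}
In $\cQ(\cL)$ the only neighbour of $y$ on the line $L$ is $u$, so $y$ touches no other circle of $L$. Exactly $s-1$ points of $y$ are off $u$ and not parallel to the base point. Each lies on one circle of $L\setminus\{u\}$, and no other point of $y$ does.
\end{proof}

\begin{lemma}\label{colours}
Let $u$ be two-sided.
\begin{enumerate}[(i)]
\item In each pencil $L$ containing $u$, half of the circles of $L\setminus\{u\}$ have each colour.
\item If $y$ and $z$ touch $u$ at different points, then $|y\cap z|-1=\gamma_u(y)\gamma_u(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a generator $g$ misses the base point of $L$, then the circles of $L\setminus\{u\}$ correspond bijectively to the points of $g$ off $u$, and the correspondence preserves colours. There are at least four generators. So the number of circles of a given colour in $L\setminus\{u\}$ is the same for all pencils $L$ containing $u$, and it is positive.

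Two secant circles that both touch $u$ meet off $u$, so they have the same colour. Apply Lemma \ref{half} with a circle $y$ of each colour. It shows that $L\setminus\{u\}$ has at least $(s-1)/2$ circles of each colour, which proves (i). It follows that $y$ is secant to all circles of its own colour in $L\setminus\{u\}$, and disjoint from the others. This is (ii).
\end{proof}

Until the proof of Theorem \ref{main}, we assume that every circle is two-sided. The colourings of different circles are a priori unrelated, and our next task is to compare them.

\begin{lemma}\label{secant}
Let the circles $u$ and $u'$ meet in two points $a$ and $b$. Then $\gamma_u(c)\gamma_{u'}(c)$ has the same value for all points $c\ne a,b$ that are parallel to $a$ or to $b$.
\end{lemma}

\begin{proof}
The common neighbours of $u$ and $u'$ in $\cQ(\cL)$ are $a$, $b$, and $s-1$ circles touching both. Two such circles $w,w'$ are opposite. So they touch $u$ at different points, and they touch $u'$ at different points. By Lemma \ref{colours}(ii),
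\[
\gamma_u(w)\gamma_u(w')=|w\cap w'|-1=\gamma_{u'}(w)\gamma_{u'}(w').
\]
Hence $\gamma_u(w)\gamma_{u'}(w)$ has a constant value $\sigma$ on these circles.

Let $c\neq a$ be parallel to $a$. The triad $\{u,u',c\}$ has the centre $a$, so by Theorem \ref{lie} it has a second centre. This is not $b$, so it is a circle $w$ through $c$ touching $u$ and $u'$. Therefore $\gamma_u(c)\gamma_{u'}(c)=\gamma_u(w)\gamma_{u'}(w)=\sigma$. The same argument applies on the generator of $b$.
\end{proof}

\begin{lemma}\label{normal}
After interchanging the two colours for some of the circles, the following holds. For any two distinct parallel points $a$ and $c$, the colour $\gamma_u(c)$ has the same value $\gamma_a(c)$ for all circles $u$ through $a$.
\end{lemma}

\begin{proof}
Let $g$ be the generator of $a$. By Lemma \ref{secant}, the colourings of two secant circles through $a$ agree up to sign on $g\setminus\{a\}$. The same holds for two circles touching at $a$, by comparison with a circle of another pencil at $a$. So there are a function $\gamma_a$ on $g\setminus\{a\}$ and signs $\sigma_u(a)$ such that $\gamma_u=\sigma_u(a)\gamma_a$ on $g\setminus\{a\}$ for all circles $u$ through $a$.

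If $u$ and $u'$ both pass through $a$ and $b$, then Lemma \ref{secant} gives $\sigma_u(a)\sigma_{u'}(a)=\sigma_u(b)\sigma_{u'}(b)$. Thus $\sigma_u(a)\sigma_u(b)$ depends only on the non-parallel points $a$ and $b$. Three pairwise non-parallel points lie on a circle, so Lemma \ref{multi} applies and yields $\sigma_u(a)\sigma_u(b)=\tau(a)\tau(b)$. Replace each $\gamma_a$ by $\tau(a)\gamma_a$. Then $\sigma_u$ is constant on each circle $u$, and we interchange the colours of $u$ if this constant is $-1$.
\end{proof}

\begin{proposition}\label{build}
If every circle of $\cL$ is two-sided, then $\cQ(\cL)$ has a conference signing.
\end{proposition}

\begin{proof}
Normalise the colourings as in Lemma \ref{normal}. Define
\[
\eps(y,u)=\gamma_u(y)\ \text{ for touching circles } y,u,\qquad
\eps(a,c)=\gamma_a(c)\ \text{ for parallel points } a\ne c,
\]
and let $\eps$ be $1$ on all other ordered pairs of neighbours.

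To check flatness, we go through the four kinds of opposite pairs.
\begin{itemize}
\item For $\infty$ and a circle, every common neighbour gives the product $1$.
\item For two non-parallel points of $\cL$, every common neighbour gives $1$.
\item Let $y$ and $z$ be opposite circles. A circle $u$ touching both gives $\gamma_u(y)\gamma_u(z)=|y\cap z|-1$, by Lemma \ref{colours}(ii). A common point gives $1$, which in that case is also $|y\cap z|-1$.
\item Let $a$ be a point off a circle $y$, and let $c$ be the point of $y$ parallel to $a$. The common neighbour $c$ gives $\gamma_a(c)$. Every other common neighbour is a circle $u$ through $a$ touching $y$, and it gives $\gamma_u(y)=\gamma_u(c)=\gamma_a(c)$.
\end{itemize}

Now let $L$ be the line given by a pencil with base point $a$, and let $u$ be a circle of $L$. The inner product of the columns $a$ and $u$ of $C_L$ is $\sum_y\gamma_u(y)$, summed over the other circles of $L$. This is $0$ by Lemma \ref{colours}(i). So the column $a$ of $C_L$ is orthogonal to all other columns.

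Let $M$ be any line given by a pencil, and let $y$ be a circle of $M$. Choose a point $a$ on $y$ other than the base point of $M$, and a pencil $L$ at $a$ that does not contain $y$. Then $L$ is opposite to $M$. By \eqref{eq1}, $C_M^\top$ is obtained from $C_L$ by signed permutations of the rows and of the columns, and the column $a$ goes to the column $y$. So the row $y$ of $C_M$ is orthogonal to all other rows. This holds for all rows of $C_M$ but one, and hence $C_MC_M^\top=sI$.

Finally, each line through $\infty$ is opposite to a line given by a pencil, and \eqref{eq1} carries the identity over to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Let $u$ be the graph of the form $f$, and colour $(v,c)$ by the quadratic character of $c-f(v)$. A circle touching $u$ is the graph of $f+\lambda\ell^2$, with $\lambda\neq0$ and $\ell$ a non-zero linear form. Its points off $u$ have the colour of $\lambda$.

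(b)$\Rightarrow$(a). Combine Proposition \ref{build} with Theorems \ref{key} and \ref{lie}.

(b)$\Rightarrow$(d). Take a conference signing. The signs of the four triads in a set of four pairwise opposite points have product $1$, since each pair occurs twice. Now apply Proposition \ref{triads}.

(d)$\Rightarrow$(c). Let $y,z,w$ touch $u$ at different points. Then $\infty,y,z,w$ are pairwise opposite, and the triad $\{y,z,w\}$ has the centre $u$. A triad $\{\infty,y,z\}$ has no centre precisely when $y$ and $z$ are disjoint.

(c)$\Rightarrow$(b). The circles touching $u$, grouped by their points of contact, form a complete multipartite graph. Give the edge $yz$ the sign $|y\cap z|-1$. By (c) and Lemma \ref{multi}, this sign is $\tau(y)\tau(z)$ for some function $\tau$. By Lemma \ref{half}, $\tau$ takes both values. Two circles that touch $u$ and share a point off $u$ have different points of contact and are secant, so $\tau$ agrees on them. Hence $\tau$ induces the required colouring of the points off $u$.
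\end{proof}

\begin{remark}\label{real}
Finiteness is essential. Take a differentiable, strictly convex closed curve in $\mathbb R^2$, and consider the Laguerre plane whose circles are the graphs of the affine functions restricted to the curve. The difference of two touching circles vanishes on a tangent line, so it has constant sign on the rest of the curve. Every circle is therefore two-sided, although the plane is Miquelian only when the curve is an ellipse.
\end{remark}

\section{Pseudo-conics among all pseudo-ovals}\label{ovals}

Let $q$ be odd, $N=q^n$ and $V=\GF(q)^{3n}$. Regard a pseudo-oval $\cO$ as a set of $n$-dimensional subspaces $X_0,\dots,X_N$ of $V$. Each $X_i$ lies in a unique $2n$-dimensional \emph{tangent space} $T_i$ meeting the other members trivially. Let $\Omega$ be the set of non-zero vectors lying in members of $\cO$, and put
\[
\psi(v)=|\{i: v\in T_i\}|-1 .
\]
Then $\psi(0)=N$, the function $\psi$ vanishes on $\Omega$, and it takes the values $\pm1$ elsewhere \cite[8.7.2]{pt}.

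The Laguerre plane of $\cO$ has the cosets of the tangent spaces as points and the vectors of $V$ as circles. Two circles $v,w$ have $\psi(v-w)+1$ common points. The quadrangle of this plane is the translation quadrangle of $\cO$, which is isomorphic to $Q(4,N)$ exactly when $\cO$ is a pseudo-conic; see \cite{ctw} and \cite[Chapter 8]{pt}.

Let $\Delta$ be the graph on $\Omega$ in which $x$ and $y$ are adjacent if they belong to different members of $\cO$ and $x-y$ lies in a tangent space. Let $W\le\mathbb R^V$ be the span of the characteristic vectors of the cosets of the tangent spaces.

\begin{theorem}\label{pseudo}
For a pseudo-oval $\cO$ of $\PG(3n-1,q)$, $q$ odd, the following are equivalent:
\begin{enumerate}[(a)]
\item $\cO$ is a pseudo-conic;
\item the graph $\Delta$ is disconnected;
\item some non-zero vector of $W$ vanishes outside $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
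The circles touching the circle $0$ are the elements of $\Omega$, and two of them are adjacent in $\Delta$ exactly when they share a point off the circle $0$. So (b) says that the circle $0$ is two-sided. The translations of $V$ act transitively on the circles, and Theorem \ref{main} shows that (a) and (b) are equivalent.

Let $E_i$ be the orthogonal projection onto the functions that are constant on the cosets of $T_i$, and let $E_*$ be the projection onto the constants. For $i\ne j$ we have $T_i+T_j=V$, so $E_iE_j=E_*$. The projection onto $W$ is therefore $E=\sum_iE_i-NE_*$, and its entries are
\[
E(x,y)=N^{-2}\psi(x-y).
\]
For $x\in\Omega$, let $\Omega_x$ be the set of vectors of $\Omega$ outside the member containing $x$. It has $N^2-N$ elements, and $\psi(x-y)=\pm1$ for $y\in\Omega_x$. If $f$ vanishes outside $\Omega$, then
\begin{equation}\label{eq3}
N^2(Ef)(x)=Nf(x)+\sum_{y\in\Omega_x}\psi(x-y)f(y)\qquad(x\in\Omega).
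\end{equation}

Assume (b). Let $f$ be the colour $\gamma_0$ on $\Omega$ and zero elsewhere. By Lemma \ref{colours}(ii) and \eqref{eq3}, $Ef$ agrees with $f$ on $\Omega$. Hence $Ef\cdot f=f\cdot f$, and $f\in W$.

Conversely, let $f$ be as in (c), so that $Ef=f$. At a point $x$ where $|f|$ is largest, \eqref{eq3} forces $f(y)=\psi(x-y)f(x)$ for all $y\in\Omega_x$. Repeating this argument shows that $|f|$ is constant on $\Omega$ and that the same relation holds for every $x\in\Omega$. So $f$ is constant along the edges of $\Delta$. It takes both signs, by Lemma \ref{half}, and (b) follows.
\end{proof}

\section{Double covers of dual polar graphs}\label{covers}

Let $s\ge2$ and $d\ge1$ be integers, and put $[i]=(s^i-1)/(s-1)$. Let $\Gamma$ be a distance-regular graph of diameter $d$ with
\[
c_i=[i],\qquad b_i=s([d]-[i]),\qquad a_i=(s-1)[i].
\]
For a prime power $s$, these are the intersection numbers of the dual polar graph of ${\rm Sp}(2d,s)$. Suppose that $C_0=I,C_1,\dots,C_d$ are symmetric matrices, that $C_i$ has entries $\pm1$ on the pairs at distance $i$ and $0$ elsewhere, and that
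\begin{equation}\label{rec}
C_1C_i=b_{i-1}C_{i-1}+c_{i+1}C_{i+1}\qquad(0\le i\le d),
\end{equation}
where terms with an index outside $\{0,\dots,d\}$ are omitted. On $\Gamma\times\{\pm1\}$, put the pair $((x,\alpha),(y,\beta))$ in the relation $R_i^{\pm}$ if $\alpha\beta\,C_i(x,y)=\pm1$. The result is an association scheme with $2d+1$ classes, whose intersection numbers depend only on $d$ and $s$. We say that it has \emph{type $(d,s)$}.

Every scheme with these intersection numbers arises in this way. Indeed, $R_0^-$ has valency one, so one can pass to the quotient and choose a vertex in each fibre. A different choice \emph{switches} each $C_i$ to $DC_iD$, with $D$ a diagonal matrix of signs. Replacing $C_i$ by $(-1)^iC_i$ only renumbers the relations. The schemes of Moorhouse and Williford \cite{mw} have type $(d,q)$, where $q\equiv1\pmod4$ is a prime power.

\begin{theorem}\label{schemes}
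Let $d\ge2$. If a scheme of type $(d,s)$ exists, then $s$ is a prime power congruent to $1$ modulo $4$, and $\Gamma$ is the dual polar graph of ${\rm Sp}(2d,s)$. The scheme is then unique, up to isomorphism and renumbering of the relations.
\end{theorem}

\begin{proof}
The case $i=1$ of \eqref{rec} has two consequences. If $x,y$ are at distance two, then
\begin{equation}\label{flat}
C_1(x,u)C_1(y,u)=C_2(x,y)\quad\text{for every common neighbour } u .
\end{equation}
If $x,y$ are adjacent, then
\begin{equation}\label{conf}
\sum_uC_1(x,u)C_1(y,u)=0 .
\end{equation}

\emph{Step 1: each neighbourhood is a disjoint union of cliques.}
Put $F=\sum_is^{-i/2}C_i$. By \eqref{rec}, $F$ is a polynomial in $C_1$ and $C_1F=\sqrt s\,[d]F$. Hence $F^2=\lambda F$ for a scalar $\lambda$. The valencies $k_i$ of $\Gamma$ satisfy $\sum_ik_iz^i=\prod_{i=1}^d(1+s^iz)$. Comparing diagonal entries gives $\lambda=\sum_ik_is^{-i}=\prod_{i=0}^{d-1}(1+s^i)$. So $F$ has rank $|\Gamma|/\lambda=(s^d+1)/2$. The same holds for $F'=\sum_i(-1)^is^{-i/2}C_i$. Therefore
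\[
G=\tfrac12(F+F')=I+s^{-1}C_2+s^{-2}C_4+\cdots
\]
has rank at most $s^d+1$.

Fix a vertex $u$, and let $A$ be the adjacency matrix of the graph induced on its $s[d]$ neighbours. This graph is regular of valency $s-1$; let $\kappa$ be its number of components. Switch so that $C_1(x,u)=1$ for all neighbours $x$. By \eqref{flat}, the principal submatrix of $G$ on $u$ and its neighbours is
\[
(1)\oplus s^{-1}\bigl((s-1)I-A+J\bigr),
\]
where $J$ is the all-ones matrix. The second block has nullity $\kappa-1$. So $s[d]+2-\kappa\le s^d+1$, that is, $\kappa\ge[d]$. Each component has at least $s$ vertices, so each is a clique of size $s$.

\emph{Step 2: the graph.}
By Step 1 and the values of $a_i$, the graph $\Gamma$ is the point graph of a regular near polygon with lines of size $s+1$ \cite[Section 6.4]{bcn}. For $d=2$ this is a generalised quadrangle of order $s$. For $d\ge3$, a regular near polygon with classical parameters $(d,s,0,s)$, $s\geq2$, is a dual polar space \cite[Theorem 9.4.4]{bcn}. With these parameters it is that of ${\rm Sp}(2d,s)$ or of ${\rm O}(2d+1,s)$, and its quads are $Q(4,s)$ or $W(s)$ respectively. For $d=2$ we regard the whole geometry as a quad.

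A quad contains all common neighbours of any two of its points. By \eqref{flat} and \eqref{conf}, $C_1$ restricts to a conference signing of each quad. By Theorem \ref{key}, $s$ is an odd prime power and the quads are $Q(4,s)$. Since $W(s)\not\cong Q(4,s)$ for $s$ odd, $\Gamma$ is the symplectic dual polar graph. Each line carries a symmetric conference matrix of order $s+1$, and this forces $s\equiv1\pmod4$.

\emph{Step 3: uniqueness.}
Let $(C_i)$ and $(C_i')$ be two such families on $\Gamma$. Give each edge $xy$ the sign $\Sigma(x,y)=C_1(x,y)C_1'(x,y)$. We show that $\Sigma$ has the same product around all triangles.

Work inside a quad. By Proposition \ref{triads}, $C_2$ and $C_2'$ have equal products around every triad. As $s\ge5$, we have $4(s^2+s+1)<s^3+s^2+s+1$, so any four points of the quad are opposite to a common point of the quad. Hence $C_2$ and $C_2'$ also have equal products around every $4$-cycle of opposite pairs.

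Let $x,y,z,w$ be distinct points of a line $L$, and let $y',w'$ be the neighbours of $y,w$ on an opposite line. By \eqref{flat},
\[
C_2(x,y')C_2(z,y')C_2(x,w')C_2(z,w')=C_1(x,y)C_1(z,y)C_1(x,w)C_1(z,w),
\]
and likewise for the second family. So $\Sigma$ has product $1$ around the cycle $x,y,z,w$, and the triangles $xyz$ and $xwz$ have equal products. It follows that all triangles on $L$ have the same product $\sigma_L$.

For opposite lines $L$ and $M$ of a quad, a triangle on $L$ and its projection on $M$ bound a prism. By \eqref{flat}, $\Sigma$ has product $1$ around each of its three quadrangles, so $\sigma_L=\sigma_M$. Two concurrent lines lie in a quad, in which they have a common opposite line. As $\Gamma$ is connected, $\sigma_L$ is constant. After replacing $C_i'$ by $(-1)^iC_i'$ if necessary, we may assume that it is $1$.

Fix a vertex $o$. Switch both families so that $C_i(x,o)=C_i'(x,o)=1$ whenever $x$ is at distance $i$ from $o$. For such an $x$, the $(x,o)$-entry of $C_1C_{i-1}$ equals $c_i$ and is a sum of $c_i$ signs. So $C_1$ is $1$ on every edge whose ends have different distances from $o$, and the same is true of $C_1'$. Any other edge $xy$ forms a triangle with the point of the line $xy$ nearest to $o$, and $\Sigma$ is $1$ on the other two sides of this triangle. Hence $\Sigma(x,y)=1$. Thus $C_1=C_1'$, and \eqref{rec} gives $C_i=C_i'$ for all $i$.
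\end{proof}

\begin{remark}
A scheme of type $(1,s)$ is given by any symmetric conference matrix of order $s+1$. Such matrices are not unique in general, and they exist for $s=45$ \cite{mathon}. By Theorem \ref{schemes}, there is no five-class scheme of type $(2,45)$.
\end{remark}

\section{Concluding remarks}\label{conclusion}

For a circle $u$ of a Laguerre plane of odd order, consider the graph whose vertices are the circles touching $u$, two being adjacent if they are secant. By the proof of Lemma \ref{colours}, this graph has at most two components, and it has two exactly when $u$ is two-sided. We have not been able to show that it is always disconnected. By Theorem \ref{main}, the conjecture that all finite Laguerre planes of odd order are Miquelian is equivalent to the following statement.

\begin{conjecture}
In a finite Laguerre plane of odd order, every circle is two-sided.
\end{conjecture}

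For the planes arising from pseudo-ovals, Theorem \ref{pseudo} shows that the question is whether the single graph $\Delta$ can be connected.

\end{document}
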